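\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Markov properties of spectrally defined Gaussian fields\\ on compact metric graphs}
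\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L=\kappa^2-\nabla(a\nabla)$ act on a compact metric graph with Kirchhoff vertex
conditions. Bolin, Simas and Wallin proved that the Gaussian field with covariance operator
$L^{-\alpha}$ is Markov if $\alpha\in\N$ and the coefficients are sufficiently smooth, and they
proved the converse for constant coefficients. We assume only that $1/a$ and $\kappa^2$ are
integrable, and determine when the field with covariance operator $F(L)$ is Markov, for an
arbitrary bounded function $F\ge0$. This happens in exactly two cases. Either the field on each
edge is determined by its restriction to any subinterval, or the numbers $1/F(\lambda)$, where
$\lambda$ runs through the spectrum, are the values at $\sqrt\lambda$ of an even entire function
of exponential type zero with finite logarithmic integral. In the second case the field is
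Markov of finite order precisely when this function is a polynomial. In particular, for all such
coefficients and all $\alpha>0$, the generalized Whittle--Mat\'ern field is Markov if and only if
$\alpha\in\N$. For $\alpha\in\N$ it is Markov of order $\alpha$ at every open set, and for
$\alpha\notin\N$ it is Markov at no nontrivial open set.
\end{abstract}

\section{Introduction}

Deciding from its covariance whether a Gaussian field is Markov is a classical problem. For a
purely nondeterministic stationary process on the line, Levinson and McKean \cite{LM} showed that
the germ at the present separates the past from the future exactly when the reciprocal of the
spectral density is an entire function of minimal exponential type. Versions for stationary
fields on $\R^d$, under additional conditions on the spectral measure, are due to Kotani and
Okabe \cite{KO}, Kotani \cite{Kotani} and Pitt \cite{Pitt71,Pitt75}. Under polynomial growth
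conditions the entire function becomes a polynomial; see Rozanov \cite{Rozanov}. These results
rest on translation invariance and the Fourier transform.

This paper treats the same problem on a compact metric graph $\Gamma$, that is, a connected space
obtained by joining finitely many intervals (the edges) at finitely many vertices. Loops and
multiple edges are allowed. The standard models on such a space are the Whittle--Mat\'ern fields
\cite{BSW24} and their generalization \cite{BKKS},
\begin{equation}\label{eq:wm}
L^{\alpha/2}u=\mathcal W\quad\text{on }\Gamma,\qquad L=\kappa^2-\nabla(a\nabla),
\end{equation}
where $\mathcal W$ is white noise. Their Markov properties underlie exact methods of inference
\cite{BSWbridge} and a connection with graphical models \cite{BSWlink}. We use the notion of
Markov property adopted in \cite{BSW}, which goes back to \cite{Kunsch}. For open
$U\subset\Gamma$, let $\cF^u(U)$ be the $\sigma$-algebra generated by $u$ on $U$. For closed $K$,
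let $\cF^u_+(K)$ be the intersection of $\cF^u(U)$ over all open $U\supset K$. A $\sigma$-algebra
\emph{splits} two others if they are conditionally independent given it.

\begin{Definition}\label{def:markov}
The field $u$ is \emph{Markov at} an open set $S$ if $\cF^u_+(\partial S)$ splits
$\cF^u_+(\overline S)$ and $\cF^u_+(\Gamma\setminus S)$. It is \emph{Markov} if this holds for
every open $S\subset\Gamma$.
\end{Definition}

The closest earlier result is the main theorem of Bolin, Simas and Wallin
\cite[Theorem~4]{BSW}. For $\alpha>1/2$, it states that the solution of \eqref{eq:wm} is Markov
if $\alpha\in\N$, provided that $a$ is Lipschitz, $\kappa$ is bounded, both are bounded away from
zero, and both have a number of derivatives that grows with $\alpha$. The converse is proved
there for constant $a$ and $\kappa$. The same authors identify $\cF^u_+(\partial S)$ when
$\alpha\in\N$ and $\partial S$ is finite \cite[Theorem~5]{BSW}. To our knowledge the converse
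has remained open for variable coefficients.

We remove the smoothness and constancy assumptions, and we replace the covariance operator
$L^{-\alpha}$ by an arbitrary bounded nonnegative function $F(L)$. Theorem~\ref{thm:main} lists
all Markov fields of this form. It is a Levinson--McKean theorem for metric graphs, and it assumes
neither nondeterminism nor any growth condition on $1/F$. Theorem~\ref{thm:order} singles out
the fields of finite order and describes $\cF^u_+(K)$ for every closed set $K$.
Theorem~\ref{thm:wm} settles the question for \eqref{eq:wm}.

The proof in \cite{BSW} uses Peetre's theorem and a local series for the resolvent, and neither
is available in our setting. We use instead the finite speed of propagation of
$\cos(\tau\sqrt L)$, as in the functional calculus of Cheeger, Gromov and Taylor \cite{CGT},
together with the Beurling--Malliavin multiplier theorem \cite{BM62}. The main difficulty is that
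the Markov property is informative only about functions with disjoint supports, and at the outset
the Cameron--Martin space is not known to contain any. Lemma~\ref{lem:front} constructs them from
a single function that vanishes on part of an edge.

Section~\ref{sec:prelim} introduces the notation. The results are stated in
Section~\ref{sec:results}, proved in Section~\ref{sec:proofs} and discussed in
Section~\ref{sec:discussion}. Two appendices contain the auxiliary results on entire functions
and on the operator $L$.

\section{Notation and preliminaries}\label{sec:prelim}

The following is the only assumption on the coefficients, and it is in force throughout.

\begin{Assumption}\label{ass}
The function $a:\Gamma\to(0,\infty)$ is measurable with $1/a\in L_1(\Gamma)$, and
$\kappa\in L_2(\Gamma)$ is real and not almost everywhere zero.
\end{Assumption}

We write $(f,g)=\int_\Gamma fg$. Supports are essential supports, and vanishing on a set means
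vanishing almost everywhere on it. Let $V$ be the space of continuous functions on $\Gamma$ that
are absolutely continuous on the edges and have finite energy
$\mathfrak q(f)=\int_\Gamma(a|f'|^2+\kappa^2f^2)$. By the Cauchy--Schwarz inequality and the
Arzel\`a--Ascoli theorem, $V$ is compactly embedded in $C(\Gamma)$. The self-adjoint operator
$L$ associated with $\mathfrak q$ therefore has eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$
and a real orthonormal eigenbasis $(\phi_k)$.

On an edge, put $f^{[1]}=af'$ and $\cL f=\kappa^2f-(f^{[1]})'$. The domain $\cD(L)$ consists of
the $f\in V$ such that $f^{[1]}$ is absolutely continuous on each edge, $\cL f\in L_2(\Gamma)$,
and the outgoing values of $f^{[1]}$ sum to zero at each vertex (the Kirchhoff condition). On
this domain $Lf=\cL f$. We set
\[
\Lambda=L^{1/2},\qquad z_k=\lambda_k^{1/2},\qquad R_z=(L-z^2)^{-1},
\]
and a complex number $z$ is always written as $z=x+iy$. The distance between points or sets is
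measured in the path metric $\rho$ with length element $a^{-1/2}ds$, which induces the usual
topology on $\Gamma$.

The \emph{point functionals} are $\delta_s:f\mapsto f(s)$ for $s\in\Gamma$, and
$\delta'_s:f\mapsto f^{[1]}(s)$ for $s$ interior to an edge. They are bounded on $\cD(L)$. Hence,
for a point functional $\ell$ and a function $\psi$ with $\lambda_k\psi(z_k)$ bounded, the series
$\psi(\Lambda)\ell=\sum_k\psi(z_k)\ell(\phi_k)\phi_k$ converges in $L_2(\Gamma)$.

Let $F\ge0$ be a bounded function on the spectrum of $L$, and put $F_k=F(\lambda_k)$. With
independent standard normal variables $\xi_k$, the centered Gaussian field with covariance
operator $F(L)$ is
\[
u(g)=\sum_kF_k^{1/2}(g,\phi_k)\,\xi_k,\qquad g\in L_2(\Gamma).
\]
The solution of \eqref{eq:wm} corresponds to $F(\lambda)=\lambda^{-\alpha}$. For open $U$, let
$H(U)$ be the closed span of the $u(g)$ with $g=0$ outside $U$, and let $\cF^u(U)=\sigma(H(U))$.
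If $F(L)$ has a continuous kernel, then $H(U)$ is the closed span of the values $u(s)$, $s\in U$,
so this agrees with \cite{BSW}. For closed $K$, let $H_+(K)$ be the intersection of $H(U)$ over
all open $U\supset K$. Up to null sets, $\cF^u_+(K)=\sigma(H_+(K))$ \cite[Lemma~3.3]{Mandrekar}.

The Cameron--Martin space of $u$ is
\[
\cH=\Bigl\{f\in L_2(\Gamma):\ \|f\|_\cH^2=\sum_k(f,\phi_k)^2/F_k<\infty\Bigr\},
\]
where $0/0=0$ and $c/0=\infty$ for $c>0$. We identify $v\in H(\Gamma)$ isometrically with the
$f\in\cH$ for which $(f,g)=\mathbb E(v\,u(g))$ for all $g$. Then $H(U)^\perp$ consists of the
functions in $\cH$ that vanish on $U$. Consequently
\[
H_+(K)^\perp=\cH_0(\Gamma\setminus K),
\]
where $\cH_0(U)$ denotes the closure in $\cH$ of $\{f\in\cH:\supp f\subset U\}$. We call $\cH$
\emph{local} if, whenever $f_1,f_2\in L_2(\Gamma)$ have disjoint supports and $f_1+f_2\in\cH$,
both functions belong to $\cH$ and are orthogonal there. The next criterion is due to K\"unsch
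\cite{Kunsch}; see also \cite[Theorem~1]{BSW}. We prove it in the form needed here.

\begin{Proposition}\label{prp:local}
\begin{enumerate}[label=\roman*.]
\item Let $U_1,U_2$ be disjoint open sets and $K=\Gamma\setminus(U_1\cup U_2)$. If $\cF^u_+(K)$
splits $\cF^u(U_1)$ and $\cF^u(U_2)$, then $\cH_0(U_1\cup U_2)$ is the orthogonal sum of its
subspaces of functions vanishing on $U_1$ and on $U_2$, respectively.
\item The field $u$ is Markov if and only if $\cH$ is local. In that case, for every open $S$,
\begin{equation}\label{eq:orth}
\cH_0(\Gamma\setminus\partial S)=\cH_0(S)\oplus\cH_0(\Gamma\setminus\overline S)
\quad\text{(orthogonal sum)}.
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $A_j$ be the closure of the projection of $H(U_j)$ onto $H_+(K)^\perp=\cH_0(U_1\cup U_2)$. By
Gaussianity, splitting means that $A_1\perp A_2$. The spaces $H(U_1)$, $H(U_2)$ and $H_+(K)$
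together span $H(\Gamma)$, so $\cH_0(U_1\cup U_2)=A_1\oplus A_2$. The complement of $A_j$ in this
space consists of the functions vanishing on $U_j$, which proves i.

If $u$ is Markov, locality follows from i with $U_1=S$ and $U_2=\Gamma\setminus\overline S$, where
$S\supset\supp f_1$ is open and $\overline S\cap\supp f_2=\emptyset$. Conversely, locality gives
\eqref{eq:orth} after taking closures. By \eqref{eq:orth}, the spaces
$H_+(\overline S)\ominus H_+(\partial S)=\cH_0(S)$ and
$H_+(\Gamma\setminus S)\ominus H_+(\partial S)=\cH_0(\Gamma\setminus\overline S)$ are orthogonal.
This is the Markov property at $S$.
\end{proof}

Finally, we need two classes of even entire functions that are real on $\R$. For $\delta\ge0$, the
Cartwright class $\cC_\delta$ consists of those $G$ that have exponential type at most $\delta$
and satisfy
\[
\int_\R\frac{\log^+|G(x)|}{1+x^2}\,dx<\infty .
\]
For $\eps>0$, the class $\cP_\eps$ consists of those $\omega$ that satisfy
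$|\omega(z)|\le C_n(1+|z|)^{-n}e^{\eps|y|}$ for every $n$. Equivalently, $\omega$ has type at most
$\eps$ and decreases rapidly on $\R$. A nonzero $\omega\in\cP_\eps$ can be made nonzero at any
given point of $\C$, without leaving $\cP_\eps$, by dividing it by a real even polynomial.

\section{Fields defined by functions of $L$}\label{sec:results}

This section contains the main results. Their proofs are collected in Section~\ref{sec:proofs}.

\subsection{The Markov property}

One way for a field to be Markov is that very little of it needs to be observed.

\begin{Definition}
The field $u$ is \emph{edgewise deterministic} if $H(I)=H(\operatorname{int}e)$ for every edge $e$
and every nonempty open interval $I\subset e$. Equivalently, every $f\in\cH$ that vanishes on a
subinterval of an edge vanishes on the whole edge.
\end{Definition}

\begin{Theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, let $F\ge0$ be bounded, and let $u$ have covariance operator
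$F(L)$. Then $u$ is Markov if and only if one of the following holds:
\begin{enumerate}[label=\roman*.]
\item $u$ is edgewise deterministic;
\item there is $Q\in\cC_0$ such that $Q(\sqrt{\lambda_k})\,F(\lambda_k)=1$ for all $k$.
\end{enumerate}
The two cases are mutually exclusive, and $Q$ is unique.
\end{Theorem}

For monotone $F$, the first case is described by a condition that involves neither the graph nor
the coefficients.

\begin{Proposition}\label{prp:monotone}
If $F:[0,\infty)\to[0,\infty)$ is nonincreasing, then $u$ is edgewise deterministic if and only if
$\int_0^\infty(1+x^2)^{-1}\log F(x^2)\,dx=-\infty$.
\end{Proposition}

\subsection{Markov properties of finite order}

With measurable coefficients, derivatives must be replaced by the quasi-derivatives
\[
f^{[2j]}=\cL^jf,\qquad f^{[2j+1]}=(\cL^jf)^{[1]},
\]
which are computed on each edge. For $j<p$ and a point $s$ of a closed edge $e$, the functional
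$f\mapsto f_e^{[j]}(s)$ is bounded on $\cD(L^{p/2})$. The two ends of a loop are counted
separately. If $\cH=\cD(L^{p/2})$, we write $u_e^{[j]}(s)$ for the element of $H(\Gamma)$ that
represents this functional.

\begin{Theorem}\label{thm:order}
In case ii of Theorem~\ref{thm:main}, the following are equivalent:
\begin{enumerate}[label=\alph*.]
\item $Q$ is a polynomial;
\item $1/F_k=O(\lambda_k^m)$ for some $m\in\N$;
\item $H_+(\partial S)$ has finite dimension for some interval $S=(s_0,s_1)$, $s_0<s_1$, whose
closure lies in the interior of an edge.
\end{enumerate}
If $Q$ is a polynomial of degree $2p\ge2$, then $\cH=\cD(L^{p/2})$ and, for every closed
$K\subset\Gamma$,
\begin{equation}\label{eq:germ}
H_+(K)=\overline{\operatorname{span}}\{u_e^{[j]}(s):\ s\in K,\ e\ni s,\ 0\le j<p\}.
\end{equation}
\end{Theorem}

When a Markov field satisfies \eqref{eq:germ}, we say that it is \emph{Markov of order $p$}. Under
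the smoothness assumptions of \cite{BSW}, the quasi-derivatives and the ordinary derivatives of
order less than $p$ at a point are related by an invertible triangular matrix. Then
\eqref{eq:germ} with $K=\partial S$ gives the property in \cite[Definition~2]{BSW} for all open
sets $S$, including those with infinite boundary.

\begin{Corollary}\label{cor:poly}
Suppose that $F_k\ge c\lambda_k^{-m}$ for all $k$, with some $c,m>0$. Then $u$ is Markov if and
only if $1/F$ coincides with a polynomial on the spectrum of $L$.
\end{Corollary}

\begin{Example}
The field with covariance operator $e^{-L}$ is edgewise deterministic, and hence Markov. The field
with covariance operator $\prod_{n\ge1}(1+n^{-4}L)^{-1}$ falls under case ii. It is Markov, but
not of any finite order.
\end{Example}

\subsection{Generalized Whittle--Mat\'ern fields}

For powers of $L$, the Markov property holds either everywhere or nowhere.

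\begin{Theorem}\label{thm:wm}
Let Assumption~\ref{ass} hold, let $\alpha>0$, and let $u$ solve \eqref{eq:wm}.
\begin{enumerate}[label=\roman*.]
\item If $\alpha\in\N$, then $u$ is Markov of order $\alpha$.
\item If $\alpha\notin\N$ and $U_1,U_2$ are any disjoint nonempty open sets, then
$\cF^u_+(\Gamma\setminus(U_1\cup U_2))$ does not split $\cF^u(U_1)$ and $\cF^u(U_2)$. In
particular, $u$ is not Markov at any open set $S$ with $S\ne\emptyset$ and
$\overline S\ne\Gamma$.
\end{enumerate}
\end{Theorem}

\section{Proofs of the main results in Section~\ref{sec:results}}\label{sec:proofs}

We use the facts (E1)--(E5) and Lemmas~\ref{lem:approx} and~\ref{lem:division} from
Appendix~\ref{app:entire}, and Lemmas~\ref{lem:speed}--\ref{lem:PW} from
Appendix~\ref{app:operator}. The solutions $\sS_z,\sC_z,\chi_0,\chi_1$ and the quantity
$\theta(s,t)$ are defined in Appendix~\ref{app:operator}. Bounded functions of $\Lambda$ act
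boundedly on $\cH$, and in particular $\|R_zf\|_\cH\le\|f\|_\cH$ for $y\ge1$. Spaces are
complexified when necessary.

Call a nonzero $\omega\in\cP_\eps$ \emph{admissible} if $\lambda_k^2\,\omega(z_k)^2\le CF_k$ for
all $k$. In that case $\omega(\Lambda)$ maps $L_2(\Gamma)$ and all point functionals into $\cH$.

\begin{Remark}\label{rem:adm}
If every $\cP_\eps$ contains an admissible function, then $u$ is not edgewise deterministic.
Indeed, let $s$ be interior to an edge and let $\eps$ be small. Then
$\omega(\Lambda)\delta_s\in\cH$ is supported in a small interval around $s$ by
Lemma~\ref{lem:speed}, and it is nonzero by Lemma~\ref{lem:unique}.
\end{Remark}

The next lemma is the main step towards necessity in Theorem~\ref{thm:main}. Call an edge $e$
\emph{free} if, for all $\eps>0$ and $\xi\in\R$, there is $\omega\in\cP_\eps$ with
$\omega(\xi)\ne0$ and
\begin{equation}\label{eq:free}
\sum_k\frac{\omega(z_k)^2\,\sup_e\phi_k^2}{F_k}<\infty .
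\end{equation}

\begin{Lemma}\label{lem:front}
Let $\cH$ be local. If some $f\in\cH$ vanishes on a subinterval of the edge $e$, but not on all of
$e$, then $e$ is free.
\end{Lemma}

\begin{proof}
After orienting $e$ suitably, we can choose interior points $s_0<s_1$ such that $f=0$ on
$I=(s_0,s_1)$, $s_0\in\supp f$ and $s_1\notin\supp f$. Fix $0<d<\rho(s_1,\supp f)$. All estimates
in this proof refer to $y\ge1$, and $m$ denotes a sufficiently large fixed exponent. On $I$,
\begin{equation}\label{eq:NM}
R_zf=N(z)\chi_0+M(z)\chi_1,\qquad N(z)=R_zf(s_0),\quad M(z)=R_zf(s_1).
\end{equation}
By Lemma~\ref{lem:speed}, $N(z)=O(|z|^m)$ and $M(z)=O(|z|^me^{-dy})$.

\emph{Step 1: there is no $c>0$ with $N(z)=O(|z|^me^{-cy})$.}
Suppose that there is, and take $c<d$. By \eqref{eq:NM} and Lemma~\ref{lem:transfer}, both
$R_zf(s_0)$ and $(R_zf)^{[1]}(s_0)$ are $O(|z|^{m+3}e^{-cy})$. Let $I'\subset e$ be an interval with
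right endpoint $s_0$ on which $\theta(\cdot,s_0)\le c/2$. Let $v_z$ be the solution of
$(\cL-z^2)v_z=f$ on $I'$ with zero Cauchy data at $s_0$. It is an even entire $L_2(I')$-valued
function of $z$ of exponential type, and
\[
v_z=R_zf-R_zf(s_0)\,\sC_z(\cdot,s_0)-(R_zf)^{[1]}(s_0)\,\sS_z(\cdot,s_0).
\]
On the rays $\arg z=\pi/4$ and $\arg z=3\pi/4$ we have $y=|z|/\sqrt2$, so $v_z\to0$ there by
\eqref{eq:gronwall}. By evenness, the same holds on the opposite rays. The Phragm\'en--Lindel\"of
theorem in the four sectors and Liouville's theorem give $v_z\equiv0$. Hence $f=0$ on $I'$, which
contradicts $s_0\in\supp f$.

\emph{Step 2: functions with small support.}
Let $J\subset I$ be a nonempty open interval such that $\theta(s_0,t)<d/4$ and $\rho(t,s_1)>d$ for
$t\in J$. We claim that for all $t\in J$, $\xi\in\R$ and $\eps>0$ there is
$\omega\in\cP_{2\eps}$ with
\begin{equation}\label{eq:claim}
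\omega(\xi)\ne0\qquad\text{and}\qquad\omega(\Lambda)\delta_t\in\cH .
\end{equation}
We may assume that $\eps<d/8$ and $2\eps<\rho(t,\Gamma\setminus I)$. By Step~1,
Lemma~\ref{lem:division} applies to $N$, with the present $\eps$, $d$ and $\xi$. Let $\omega_1$ and
$\gamma$ be the functions it provides. Take $\omega_e$ from Lemma~\ref{lem:transfer}, and put
$\omega=\omega_1\omega_e$.

The function $R_z\delta_t$ has the same jump of the quasi-derivative at $t$ as
$1_{(s_0,t)}\sS_z(\cdot,t)$. Therefore, on $I$,
\begin{equation}\label{eq:green}
R_z\delta_t=A(z)\chi_0+B(z)\chi_1+1_{(s_0,t)}\sS_z(\cdot,t),
\end{equation}
where $A(z)=R_z\delta_t(s_0)-\sS_z(s_0,t)$ and $B(z)=R_z\delta_t(s_1)$. By
Lemmas~\ref{lem:speed} and~\ref{lem:transfer},
\begin{equation}\label{eq:AB}
\omega_e(z)A(z)=O(|z|^me^{(\eps+d/4)y}),\qquad B(z)=O(|z|^me^{-dy}).
\end{equation}

Since $\omega$ is even, the residue theorem applied to each eigenvalue gives
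\[
\omega(\Lambda)\delta_t=\frac1{\pi i}\int_{\R+i}\omega(z)\,R_z\delta_t\;z\,dz .
\]
Insert \eqref{eq:green}. The last term contributes zero, because $z\,\omega(z)\sS_z(\cdot,t)$ is
odd, entire and rapidly decreasing in the strip $|y|\le1$. The term with $B$ also contributes
zero, as one sees by moving the line of integration to $y=+\infty$. In the term with $A$, we move
the line to the curve $\Sigma=\{y=\gamma(x)\}$, which is justified by \eqref{eq:AB} and
\eqref{eq:div2}. Thus
\begin{equation}\label{eq:onI}
\omega(\Lambda)\delta_t=\frac1{\pi i}\int_\Sigma\omega(z)A(z)\,\chi_0\;z\,dz\qquad\text{on }I.
\end{equation}

Now define
\[
g=\frac1{\pi i}\int_\Sigma\frac{\omega(z)A(z)}{N(z)}\,R_zf\;z\,dz .
\]
By \eqref{eq:AB} and \eqref{eq:div3}, this integral converges absolutely in $\cH$. On $I$ we insert
\eqref{eq:NM}. The term with $\chi_0$ is \eqref{eq:onI}. The integrand $z\omega AM\chi_1/N$ of the
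other term is holomorphic on and above $\Sigma$. By \eqref{eq:div1} it is
$O(|z|^{-n}e^{(2\eps+d/4-d)y})$ there for every $n$, so its integral is zero. Hence
$\re g\in\cH$ coincides with $\omega(\Lambda)\delta_t$ on $I$.

By Lemma~\ref{lem:speed}, the support of $\omega(\Lambda)\delta_t$ is a compact subset of $I$. It
is therefore disjoint from the support of $\re g-\omega(\Lambda)\delta_t$. Locality now gives
\eqref{eq:claim}.

\emph{Step 3: the whole edge.}
Given $\eps$ and $\xi$, choose distinct $t,t'\in J$ so close that $\theta(t,t')\le\eps$ and
$\sS_\xi(t',t)\ne0$. Let $\omega_t,\omega_{t'}\in\cP_{2\eps}$ satisfy \eqref{eq:claim} at these
points. Every solution $w$ of $\cL w=z^2w$ on $e$ satisfies
\[
\sS_z(t',t)\,w(s)=\sS_z(s,t)\,w(t')-\sS_z(s,t')\,w(t),\qquad s\in e.
\]
The function $\tilde\omega(z)=\omega_t(z)\omega_{t'}(z)\omega_e(z)\sS_z(t',t)$ belongs to
$\cP_{6\eps}$ by Lemma~\ref{lem:transfer}, and $\tilde\omega(\xi)\ne0$. Taking $w=\phi_k$ and using
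Lemma~\ref{lem:transfer} again, we get
\[
|\tilde\omega(z_k)|\,\sup_e|\phi_k|\le
C\bigl(|\omega_t(z_k)\phi_k(t)|+|\omega_{t'}(z_k)\phi_k(t')|\bigr).
\]
Together with \eqref{eq:claim}, this proves \eqref{eq:free} for $\tilde\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The uniqueness of $Q$ follows from Lemma~\ref{lem:unique}. By Proposition~\ref{prp:local}, the
Markov property is equivalent to the locality of $\cH$.

\emph{Case i implies locality.}
Fix an edge $e$. By Lemma~\ref{lem:speed} and edgewise determinism, $\cos(\tau\Lambda)$ preserves
the space $\{f\in\cH:f=0\text{ on }e\}$ for small $|\tau|$. Since $\cos(n\tau\Lambda)$ is a
polynomial in $\cos(\tau\Lambda)$, it does so for all $\tau$. Let $\Pi_\lambda$ be the projection
onto the eigenspace of $\lambda$. By the uniqueness of the coefficients of an absolutely convergent
trigonometric series, $\Pi_\lambda f=0$ on $e$ whenever $f\in\cH$ vanishes on $e$.

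Let $f=f_1+f_2\in\cH$, where the supports $K_j=\supp f_j$ are disjoint. The set
$\supp f=K_1\cup K_2$ is a union of closed edges, so $\Pi_\lambda f$ vanishes outside it. Near any
point of $\Gamma$, the function $1_{K_j}\Pi_\lambda f$ therefore equals either $\Pi_\lambda f$ or
$0$. Hence it lies in the eigenspace of $\lambda$. From $f_j=\sum_\lambda1_{K_j}\Pi_\lambda f$ we
obtain $\Pi_\lambda f_j=1_{K_j}\Pi_\lambda f$. It follows that
$\|f\|_\cH^2=\|f_1\|_\cH^2+\|f_2\|_\cH^2$, so $\cH$ is local.

\emph{Case ii implies locality and excludes case i.}
For $\eps>0$, take $\omega_n\in\cP_\eps$ from Lemma~\ref{lem:approx} with $G=Q$. These functions
are admissible, so Remark~\ref{rem:adm} excludes case i. Let $f=f_1+f_2\in\cH$, where the supports
of $f_1$ and $f_2$ are at a distance greater than $2\eps$. Since $Q\omega_n^2\in\cP_{2\eps}$,
Lemma~\ref{lem:speed} gives
\[
\langle\omega_n(\Lambda)f_1,\omega_n(\Lambda)f_2\rangle_\cH
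=\bigl((Q\omega_n^2)(\Lambda)f_1,f_2\bigr)=0 .
\]
Thus $\|\omega_n(\Lambda)f_j\|_\cH\le\|\omega_n(\Lambda)f\|_\cH\le C\|f\|_\cH$. Fatou's lemma shows
that $f_1,f_2\in\cH$, and dominated convergence shows that they are orthogonal.

\emph{Locality implies case i or case ii.}
Suppose that $\cH$ is local and that case i fails. By Lemma~\ref{lem:front}, some edge $e$ is free.
Let $v$ be an endpoint of $e$. Since the $\phi_k$ span a dense subspace of $V$, there is $k$ with
$\phi_k(v)\ne0$. Choose $\omega\in\cP_\eps$ with $\omega(z_k)\ne0$ that satisfies \eqref{eq:free}.
The function $f=\omega^2(\Lambda)\delta_v$ belongs to $\cH$, is continuous, and is supported within
distance $2\eps$ of $v$. Moreover,
\[
f(v)=\sum_j\omega(z_j)^2\phi_j(v)^2>0 .
\]
For small $\eps$, Lemma~\ref{lem:front} therefore applies to every edge incident to $v$. Since
$\Gamma$ is connected, all edges are free.

Multiply together the functions in \eqref{eq:free} for the different edges, and use that
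$\sup_\Gamma\phi_k^2\ge1/|\Gamma|$. For all $\eps$ and $\xi$, we obtain $\omega\in\cP_\eps$ with
$\omega(\xi)\ne0$ and $\sum_k\omega(z_k)^2/F_k<\infty$. The choice $\xi=z_k$ shows that $F_k>0$ for
every $k$. Multiplying by one more rapidly decreasing factor shows that every $\cP_\eps$ contains
an admissible function. Since all $F_k$ are positive, admissibility survives division by a real
even polynomial, provided that the quotient is entire.

Let $\eps_0$ be the number in Lemma~\ref{lem:unique} for a single functional $\delta_s$, and let
$0<\delta\le\eps_0/2$. Choose $\eps\le\delta/2$ so small that $2\eps$ can serve as the radius in
Lemma~\ref{lem:PW}. For admissible $\omega\in\cP_\eps$, consider the operator
$T=F(L)^{-1}\omega(\Lambda)^2$. Then $LT$ is bounded and
\[
(Tf,g)=\langle\omega(\Lambda)f,\omega(\Lambda)g\rangle_\cH,\qquad f,g\in L_2(\Gamma).
\]
By locality and Lemma~\ref{lem:speed}, this vanishes if the supports of $f$ and $g$ are at a
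distance greater than $2\eps$. Lemma~\ref{lem:PW} gives $G_\omega\in\cC_\delta$ with
$G_\omega(z_k)=\omega(z_k)^2/F_k$ for all $k$.

If $\tilde\omega\in\cP_\eps$ is also admissible, then
$G_\omega\tilde\omega^2-G_{\tilde\omega}\omega^2\in\cC_{2\delta}$ vanishes at every $z_k$. By
Lemma~\ref{lem:unique} it vanishes identically. Thus the meromorphic function
$Q=G_\omega/\omega^2$ does not depend on $\omega$. Since $\omega$ can be chosen nonzero at any
given point, $Q$ is entire and $Q(z_k)=1/F_k$ for all $k$. By (E2), $Q\in\cC_\delta$. Finally,
Lemma~\ref{lem:unique} shows that $Q$ does not depend on $\delta$, so $Q\in\cC_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:monotone}]
If the integral is finite, apply (E1) to $W(x)=\log(F(0)/F(x^2))$. The resulting functions
$g^\sharp$ are admissible and have arbitrarily small type, so Remark~\ref{rem:adm} applies.

Suppose that the integral is $-\infty$. Let $f\in\cH$ vanish on an open interval $I$ in an edge
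$e$, and let $g\in L_2(\Gamma)$ have support in $I$. The measure $\mu$ with mass
$(f,\phi_k)(g,\phi_k)$ at $\pm z_k$, summed over $k$, has Fourier transform
$2(\cos(\tau\Lambda)f,g)$. This vanishes for small $|\tau|$ by Lemma~\ref{lem:speed}. For $x>0$,
the Cauchy--Schwarz inequality gives
$|\mu|([x,\infty))\le F(x^2)^{1/2}\|f\|_\cH\|g\|_{L_2}$. Hence $\mu=0$ by (E5). As $g$ was
arbitrary, each $\Pi_\lambda f$ vanishes on $I$, and therefore on $e$ by uniqueness in the Cauchy
problem. Thus $f=0$ on $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Clearly a implies b.

\emph{b implies a.}
If $Q$ is not a polynomial, then it has infinitely many zeros, because it is an entire function of
$z^2$ of order at most $1/2$. Dividing by a real even polynomial of high degree, we obtain
$G\in\cC_0$ such that $G(z_k)\ne0$ for all $k$ and $\lambda_kG(z_k)$ is bounded. With $\omega_n$
from Lemma~\ref{lem:approx}, we have $(G\omega_n)(\Lambda)\delta_s\to G(\Lambda)\delta_s$ in
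$L_2(\Gamma)$. By Lemma~\ref{lem:speed}, the limit is supported within distance $\eps$ of $s$, for
every $\eps>0$. It is therefore zero, so $\phi_k(s)=0$ for all $k$. This is impossible.

\emph{c implies a.}
By \eqref{eq:orth}, the space $\cH'=\cH_0(S)\oplus\cH_0(\Gamma\setminus\overline S)$ has finite
codimension in $\cH$. On $\cH'$, multiplication by $1_S$ is an orthogonal projection. On the span
of the $\phi_k$, consider the bilinear form
\[
\beta(f,g)=(1_Sf,Q(\Lambda)g)-(Q(\Lambda)f,1_Sg).
\]
If $f$ and $g$ also belong to $\cH'$, then
$\beta(f,g)=\langle1_Sf,g\rangle_\cH-\langle f,1_Sg\rangle_\cH=0$. Hence $\beta$ has finite rank.
Green's formula \eqref{eq:greenformula} gives
\[
\beta(\phi_j,\phi_k)=Q_j(z_k)\bigl[\phi_j^{[1]}\phi_k-\phi_j\phi_k^{[1]}\bigr]_{s_0}^{s_1},
\qquad Q_j(z)=\frac{Q(z)-Q(z_j)}{z^2-\lambda_j}\in\cC_0 .
\]

By completeness, infinitely many $\phi_j$ are not identically zero on $S$. Among these we can find
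finitely many, with distinct eigenvalues, and numbers $c_j\ne0$ such that
$\sum_jc_j\beta(\phi_j,\phi_k)=0$ for all $k$. Lemma~\ref{lem:unique}, applied to the four point
functionals at $s_0$ and $s_1$, yields
\[
\sum_jc_j\phi_j(s_0)Q_j\equiv0,\qquad\sum_jc_j\phi_j^{[1]}(s_0)Q_j\equiv0 .
\]
The Cauchy data of these $\phi_j$ at $s_0$ are nonzero, so at least one of the two relations is
nontrivial. Solving it for $Q$ shows that $Q$ is rational, and hence a polynomial.

\emph{a implies c and \eqref{eq:germ}.}
If $Q$ is constant, then $\cH=L_2(\Gamma)$ and $H_+(\partial S)=\{0\}$. Otherwise c follows from
\eqref{eq:germ}, which we now prove. We have $1/F_k\asymp\lambda_k^p$, so $\cH=\cD(L^{p/2})$ with
an equivalent norm. Let $d\nu=ds$ for even $p$, and $d\nu=ds/a$ for odd $p$. By the descriptions
of $V$ and $\cD(L)$, a function $f$ belongs to $\cH$ exactly when
\begin{itemize}
\item $f^{[0]},\dots,f^{[p-1]}$ are absolutely continuous on the edges and $f^{[p]}\in L_2(\nu)$;
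\item for $j<p$, the function $f^{[j]}$ is continuous at the vertices if $j$ is even, and satisfies
the Kirchhoff condition if $j$ is odd.
\end{itemize}
The norm of $\cH$ is equivalent to $\|f^{[p]}\|_{L_2(\nu)}+\sum_{j<p}\sup|f^{[j]}|$.

Let $Z$ be the closed subspace of those $f\in\cH$ whose quasi-derivatives of order less than $p$
vanish at all points of $K$, on all incident edges. Taking orthogonal complements,
\eqref{eq:germ} is equivalent to $Z=\cH_0(\Gamma\setminus K)$. The inclusion $\supset$ is clear.

Let $f\in Z$, and let $U_1,U_2,\dots$ be the components of $\Gamma\setminus K$. Each has a finite
boundary, and $1_{U_i}f\in Z$. The square of $\|L^{p/2}f\|_{L_2}$ is the integral of $(f^{[p]})^2$
for even $p$, and of $(f^{[p]})^2/a+\kappa^2(f^{[p-1]})^2$ for odd $p$. Hence the series
$\sum_i1_{U_i}f$ is orthogonal for this norm and converges to $f$ in $\cH$. It suffices to treat
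one term of this series.

At each of the finitely many ends of $U_i$, take a short interval $I$ from a point $t_0\in K$ to a
point $t_1\in U_i$. For $h\in L_2(I,\nu)$, let $w_h$ solve $w^{[p]}=h$ on $I$ with $w^{[j]}(t_0)=0$
for $j<p$. This is a first-order linear system with integrable coefficients. Therefore $w_h$
depends continuously on $h$ in the above norm, $w_h=f$ for $h=f^{[p]}$, and $w_h$ vanishes near
$t_0$ if $h$ does. The functions $h$ that vanish near $t_0$ form a dense subspace. They are thus
dense in the closed affine subspace of finite codimension defined by
$w_h^{[j]}(t_1)=f^{[j]}(t_1)$, $j<p$. Replacing $f$ by such a function $w_h$ on each of the
intervals $I$, we approximate $1_{U_i}f$ in $\cH$ by functions with support in $U_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Every nonzero $\omega\in\cP_\eps$ is admissible, so Remark~\ref{rem:adm} excludes case i of
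Theorem~\ref{thm:main}. The claim follows from Theorems~\ref{thm:main} and~\ref{thm:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wm}]
Part i is the case $Q(z)=z^{2\alpha}$ of Theorems~\ref{thm:main} and~\ref{thm:order}. For part ii,
by Proposition~\ref{prp:local}.i it suffices to find two functions in $\cH$, supported in $U_1$ and
$U_2$, that are not orthogonal.

Choose nondegenerate compact intervals $J_j\subset U_j$ and $\omega\in\cP_1$ with $\omega(0)=1$.
The functions $f_j^n=\omega(\Lambda/n)1_{J_j}$ lie in the domain of every power of $L$, and they
converge to $1_{J_j}$ in $L_2(\Gamma)$. By Lemma~\ref{lem:speed}, for large $n$ their supports lie
in fixed compact subsets of $U_1$ and $U_2$, at some distance $r>0$ from each other. In particular,
$(L^jf_1^n,f_2^n)=0$ for all integers $j\ge0$.

As in \cite{BSW}, we use Balakrishnan's formula. With $q=\lceil\alpha\rceil$, it reads
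\[
\lambda^\alpha=\frac{\sin\pi(\alpha-q+1)}{\pi}\int_0^\infty x^{\alpha-q}
\frac{\lambda^q}{\lambda+x}\,dx .
\]
The quotient $\lambda^q/(\lambda+x)$ differs from $(-x)^q/(\lambda+x)$ by a polynomial in
$\lambda$. Therefore
\[
\langle f_1^n,f_2^n\rangle_\cH=-\frac{\sin\pi\alpha}{\pi}\int_0^\infty
x^\alpha\bigl((L+x)^{-1}f_1^n,f_2^n\bigr)\,dx .
\]
By \eqref{eq:offdiag}, the integrand is $O(x^\alpha e^{-r\sqrt x})$ uniformly in $n$. So the
integral converges, as $n\to\infty$, to the same integral with $1_{J_j}$ in place of $f_j^n$. It
remains to show that the kernel $g=(L+x)^{-1}\delta_t$ is strictly positive.

The function $g$ is the unique minimizer of $\mathfrak q(g)+x(g,g)-2g(t)$ over $V$. Comparison with
$|g|$ gives $g\ge0$, and $g(t)=\mathfrak q(g)+x(g,g)>0$. If $g(s)=0$, then $s\ne t$, and the
outgoing quasi-derivatives of $g$ at $s$ are nonnegative and sum to zero. They all vanish, so $g=0$
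near $s$. The zero set of $g$ is thus open and closed, and hence empty. We conclude that
$\langle f_1^n,f_2^n\rangle_\cH\ne0$ for large $n$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Operators with $\kappa=0$ are covered by our results, because a function of $-\nabla(a\nabla)$ is
also a function of $1-\nabla(a\nabla)$. For instance, the zero-average intrinsic field studied in
\cite{BCSW} corresponds to $\kappa=1$, $F_1=0$ and $F_k=(\lambda_k-1)^{-\alpha}$ for $k\ge2$. Every
nonzero $\omega\in\cP_\eps$ with $\omega(1)=0$ is admissible, so neither case of
Theorem~\ref{thm:main} occurs. This field is therefore not Markov for any $\alpha>0$, which extends
the result for $\alpha=1$ in \cite[Theorem~5.1]{BCSW}.

Corollary~\ref{cor:poly} is a one-dimensional phenomenon. On a flat two-dimensional torus where
$1-\Delta$ has the eigenvalues $1+m^2+\vartheta n^2$, with $\vartheta>0$ irrational, each
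eigenvalue determines $m^2$ and $n^2$. The Markov precision operator
$1-2\partial_1^2-\partial_2^2$ is then a function of $1-\Delta$ with linear growth, and it is not a
polynomial in $1-\Delta$.

Two questions are not answered here. First, we have an integral test for edgewise determinism only
when $F$ is monotone. Second, it is conjectured in \cite[Conjecture~1]{BSW} that every
sufficiently regular Gaussian Markov field of finite order on $\Gamma$ has a differential precision
operator. Theorems~\ref{thm:main} and~\ref{thm:order} confirm this for fields that are not edgewise
deterministic and whose covariance is a function of $L$. They say nothing about other covariance
operators.

\appendix

\section{Auxiliary results on entire functions}\label{app:entire}

Besides the Phragm\'en--Lindel\"of and Paley--Wiener theorems and the factorization of bounded
holomorphic functions in $\C_+=\{y>0\}$, we use the following published results. A function $W$ on
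$\R$ is called \emph{Poisson integrable} if $\int|W(x)|(1+x^2)^{-1}dx<\infty$.

\begin{enumerate}[label=(E\arabic*)]
\item \emph{The multiplier theorem} \cite{BM62,Koosis}. Let $W\ge0$ be Poisson integrable. Suppose
that $W$ is Lipschitz, or that $W=\log^+|G|$ with $G$ entire of exponential type, or that $W$ is
even and nondecreasing on $[0,\infty)$. Then for every $\eps>0$ there is an entire $g\not\equiv0$
of type at most $\eps$ with $|g|\le e^{-W}$ on $\R$.
\item \emph{Consequences of Krein's theorem} \cite[Lecture~16]{Levin}. If $G\in\cC_\delta$ is
nonzero, then $\log|G|$ is Poisson integrable. If moreover $G_1\in\cC_\eps$ for some $\eps$ and
$G/G_1$ is entire, then $G/G_1\in\cC_\delta$.
\item \emph{Beurling's minimum principle} \cite{Beurling}. Let $w_n\to\infty$ in $\C_+$, with
$\inf_{n\ne n'}|w_n-w_{n'}|/|w_n-\overline{w_{n'}}|>0$ and $\sum_n(\im w_n/|w_n|)^2=\infty$. If $h$
is positive and harmonic in $\C_+$ and $h(w_n)\ge\eta\im w_n$ for all $n$, then $h(z)\ge\eta y$ in
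$\C_+$.
\item \emph{The H\"ormander--Bombieri theorem} \cite[Theorem~4.4.4]{Hormander}. If $\Phi$ is
subharmonic in $\C$ and $e^{-2\Phi}$ is integrable near some point, then there is an entire
$g\not\equiv0$ with $\int_\C|g|^2e^{-2\Phi}(1+|z|^2)^{-3}\,dx\,dy<\infty$.
\item \emph{Beurling's theorem on spectral gaps} \cite[Chapter~VII]{Koosis}. If the Fourier
transform of a finite measure $\mu$ on $\R$ vanishes on an interval and
$\int_0^\infty(1+x^2)^{-1}\log|\mu|([x,\infty))\,dx=-\infty$, then $\mu=0$.
\end{enumerate}

If $g\not\equiv0$ is entire, of type at most $\eps$ and polynomially bounded on $\R$, we put
\[
g^\sharp(z)=g(z)\,g(-z)\,\overline{g(\bar z)}\;\overline{g(-\bar z)}\;\omega_0(z)\in\cP_{5\eps},
\]
where $\omega_0$ is any nonzero element of $\cP_\eps$. Together with (E1), this shows that for
$G\in\cC_\delta$ and $\eps>0$ there is a nonzero $\omega\in\cP_\eps$ with
$\omega G\in\cP_{\delta+\eps}$.

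The first lemma uses the familiar device of moving the zeros of a multiplier to the real axis;
compare \cite{Koosis}.

\begin{Lemma}\label{lem:approx}
Let $G\in\cC_0$ and $\eps>0$. There are $\omega_n\in\cP_\eps$ with $\omega_nG\in\cP_\eps$ that are
uniformly bounded on $\R$ and converge to $1$ pointwise.
\end{Lemma}

\begin{proof}
Take $\omega\in\cP_{\eps/5}$ with $\omega G\in\cP_{\eps/5}$ and $\omega(0)=1$. By Hadamard's
theorem, $\omega(z)=\prod_j(1-z^2/\zeta_j^2)$. Put
\[
\omega_n(z)=\prod_{|\zeta_j|>n}\bigl(1-z^2/|\zeta_j|^2\bigr).
\]
Jensen's formula gives $\#\{j:|\zeta_j|\le r\}\le e\eps r/10+O(1)$. So $\omega_n$ has type at most
$\pi e\eps/10<\eps$, and clearly $\omega_n\to1$. For real $x$ with $|x|\le\sqrt2\,n$, every factor
of $\omega_n$ has modulus at most $1$. For $|x|\ge\sqrt2\,n$, the omitted factors have modulus at
least $1$. Since $|1-x^2/|\zeta_j|^2|\le|1-x^2/\zeta_j^2|$, we then have
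$|\omega_n(x)|\le|\omega(x)|$. All assertions follow.
\end{proof}

The second lemma allows us to divide by a function that has zeros far from the real axis. The idea
of separating the zeros by an exceptional set of finite Poisson measure comes from the work of
Beurling and Malliavin on the radius of completeness \cite{BM67}; see also \cite{MP}.

\begin{Lemma}\label{lem:division}
Let $N$ be holomorphic in $\C_+$, with $N(z)=O(|z|^m)$ for $y\ge1$, where $m\in\N$. Suppose that
there is no $c>0$ such that $N(z)=O(|z|^me^{-cy})$ for $y\ge1$. Let $\eps,d>0$ and $\xi\in\R$. Then
there are a Lipschitz function $\gamma:\R\to[2,\infty)$ and $\omega\in\cP_\eps$ with
$\omega(\xi)\ne0$, such that $\omega/N$ is holomorphic for $y\ge\gamma(x)$ and, for every $n$,
\begin{align}
|\omega(z)/N(z)|&\le C_n|z|^{-n}e^{\eps y}&&\text{for }y\ge\gamma(x),\label{eq:div1}\\
|\omega(z)|&\le C_n|z|^{-n}e^{-dy}&&\text{for }1\le y\le\gamma(x),\label{eq:div2}\\
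|\omega(z)/N(z)|&\le C_n|z|^{-n}e^{-dy}&&\text{for }y=\gamma(x).\label{eq:div3}
\end{align}
\end{Lemma}

\begin{proof}
Put $\eta=\eps/129$ and $N_0(z)=c_0N(z+i)(z+i)^{-m}$, where $c_0>0$ is so small that $|N_0|\le1$ in
$\C_+$. By hypothesis, the canonical factorization of $N_0$ contains no factor $e^{icz}$ with
$c>0$. If $\zeta_j=x_j+iy_j$ are the zeros of $N_0$ in $\C_+$, then
\[
-\log|N_0(z)|=\sum_j\frac12\log\Bigl(1+\frac{4yy_j}{|z-\zeta_j|^2}\Bigr)
+\int_\R\frac{y\,d\sigma(t)}{|z-t|^2},
\]
where $\sigma\ge0$ and $\sum_jy_j(1+|\zeta_j|^2)^{-1}+\int(1+t^2)^{-1}d\sigma<\infty$. Let
$t_j=\pm|\zeta_j|$, with the sign of $x_j$, so that $|t_j-\zeta_j|\le2y_j$. The function
\[
h(z)=\sum_j\frac{2yy_j}{|z-t_j|^2}+\int_\R\frac{y\,d\sigma(t)}{|z-t|^2}
\]
is nonnegative and harmonic in $\C_+$, and $h(iy)=o(y)$ as $y\to\infty$.

\emph{The curve.} In the set $\{y\ge1,\ h(z)>\eta y\}$, choose a maximal family $(w_n)$ such that
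$|w_n-w_{n'}|\ge\frac12|w_n-\overline{w_{n'}}|$ for $n\ne n'$. This family is finite or tends to
infinity, and $\sum_n(\im w_n/|w_n|)^2<\infty$ by (E3). Hence
\[
\gamma_0(x)=\max\Bigl\{1,\ \sup_n\bigl(5\im w_n-|x-\re w_n|\bigr)\Bigr\}
\]
is finite, $1$-Lipschitz and Poisson integrable. By maximality, each $z$ in the above set satisfies
$|z-w_n|<2\im w_n$ for some $n$, and so $y<\gamma_0(x)$. Therefore
\begin{equation}\label{eq:h}
h(z)\le\eta y\qquad\text{for }y\ge\gamma_0(x).
\end{equation}
Call $\zeta_j$ \emph{high} if $y_j>\gamma_0(x_j)$, and \emph{low} otherwise. Let $b$ be the Blaschke
product of the high zeros.

\emph{The low zeros.} If $\zeta_j$ is low and $y\ge2\gamma_0(x)$, then
$y_j\le y/2+|x-x_j|\le y_j/2+\frac32|z-\zeta_j|$. Thus $y_j\le3|z-\zeta_j|$ and
$|z-t_j|\le7|z-\zeta_j|$. From $\log(1+r)\le r$ and \eqref{eq:h} we obtain
\begin{equation}\label{eq:low}
|b(z)/N_0(z)|\le e^{49h(z)}\le e^{49\eta y}\qquad\text{for }y\ge2\gamma_0(x).
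\end{equation}

\emph{The high zeros.} If $\zeta_j$ is high and $x\in\R$, then
$\gamma_0(x)\le y_j+|x-x_j|\le2|x-\zeta_j|$. Thus $|x+i\gamma_0(x)-t_j|\le5|x-\zeta_j|$. The high
zeros have $y_j>1$, so $b$ is holomorphic across $\R$. By \eqref{eq:h},
\[
-\partial_y\log|b|(x)=\sum_{\zeta_j\text{ high}}\frac{2y_j}{|x-\zeta_j|^2}\le25\eta .
\]
It follows that the function $\Phi$ that equals $\log|b|$ for $y\ge0$ and $25\eta|y|$ for $y<0$ is
subharmonic in $\C$. Let $g_1$ be given by (E4). Then $g_1/b$ is holomorphic in $\C_+$, because it
is locally square integrable. The mean value inequality on discs of radius one gives
\begin{equation}\label{eq:high}
|g_1(z)|\le C(1+|z|)^3e^{25\eta|y|}\ \text{ in }\C,\qquad
|g_1(z)/b(z)|\le C(1+|z|)^3\ \text{ for }y\ge2 .
\end{equation}

\emph{Decay below the curve.} By (E1), there is $g_2\not\equiv0$ of type at most $\eta$ with
$|g_2|\le\exp(-32(d+\eps)\gamma_0)$ on $\R$. We have $\gamma_0\ge\gamma_0(x)/2$ on the interval with
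center $x$ and length $\gamma_0(x)$. If $0<y\le2\gamma_0(x)$, this interval has harmonic measure at
least $1/8$ at $z$. So the Poisson integral of $\gamma_0$ at $z$ is at least $y/32$, and
\begin{equation}\label{eq:below}
|g_2(z)|\le e^{\eta y-(d+\eps)y}\qquad\text{for }0\le y\le2\gamma_0(x).
\end{equation}

Put $g(z)=(g_1g_2)(z-i)$ and $\gamma=2\gamma_0+1$, and let $\omega=g^\sharp$ with
$\omega_0\in\cP_\eta$. The factors of $\omega$ other than $g$ have total type at most $79\eta$. By
\eqref{eq:low} and \eqref{eq:high}, $g/N$ is holomorphic and $O(|z|^3e^{50\eta y})$ for
$y\ge\gamma(x)$. This gives $\omega\in\cP_\eps$ and \eqref{eq:div1}. Using \eqref{eq:below} for the
factor $g_2$ gives \eqref{eq:div2} and \eqref{eq:div3}. Finally, we divide $\omega$ by a power of
$z^2-\xi^2$ to achieve $\omega(\xi)\ne0$. This preserves the three estimates.
\end{proof}

\section{Auxiliary results on the operator $L$}\label{app:operator}

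We first recall some elementary facts on Sturm--Liouville equations with integrable coefficients;
see \cite{Zettl}. On an edge, the equation $(\cL-z^2)w=f$ has a unique solution with given Cauchy
data $(w(t),w^{[1]}(t))$, and this solution is even and entire in $z$. Gronwall's inequality for
$(1+|z|)|w|+|w^{[1]}|$ gives
\begin{equation}\label{eq:gronwall}
|w(s)|\le Ce^{\theta(s,t)|z|}\bigl(|w(t)|+|w^{[1]}(t)|+\|f\|_{L_1}\bigr),\qquad
\theta(s,t)=\Bigl|\int_t^s(1+1/a)\Bigr| .
\end{equation}
We let $\sC_z(\cdot,t)$ and $\sS_z(\cdot,t)$ be the solutions of $\cL w=z^2w$ with Cauchy data
$(1,0)$ and $(0,1)$ at $t$.

Let $I=[s_0,s_1]$ be an interval in an edge. If $\cL w=z^2w$ on $I$, then Green's formula holds:
\begin{equation}\label{eq:greenformula}
\int_I\bigl((\cL-z^2)f\bigr)w=-\bigl[\mathsf W(f,w)\bigr]_{s_0}^{s_1},\qquad
\mathsf W(f,w)=f^{[1]}w-fw^{[1]} .
\end{equation}
Variation of constants gives, for any $f$ with $\cL f\in L_2(I)$,
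\begin{equation}\label{eq:apriori}
\sup_I\bigl(|f|+|f^{[1]}|\bigr)\le C_I\bigl(\|f\|_{L_2(I)}+\|\cL f\|_{L_2(I)}\bigr).
\end{equation}

Distinct point functionals are linearly independent on $\cD(L)$. For a point functional $\ell$ at
$t$, the function $R_z\ell$ solves $\cL w=z^2w$ on every interval of an edge that avoids $t$. The
function $R_z\delta_t$ lies in $V$. Its outgoing quasi-derivatives sum to $-1$ at $t$, and to zero
at every other point. Lastly, $\|R_z\|\le1/(|z|y)$ for $y>0$.

The first lemma is the usual finite speed of propagation, with the usual energy proof.

\begin{Lemma}\label{lem:speed}
\begin{enumerate}[label=\roman*.]
\item For $f\in L_2(\Gamma)$, the function $\cos(\tau\Lambda)f$ is supported within distance
$|\tau|$ of $\supp f$.
\item Let $\psi$ be even and entire, of type at most $\eps$, with $\psi(x)=O(x^{-2})$ on $\R$. Then
$\psi(\Lambda)f$ is supported within distance $\eps$ of $\supp f$. If $\ell$ is a point functional
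at $s$, then $\psi(\Lambda)\ell$ is supported within distance $\eps$ of $s$.
\item For $f\in L_2(\Gamma)$ and $y\ge1$, we have $\sup|R_zf|=O(|z|)$. If $f\in L_2(\Gamma)$ or
$f=\delta_t$, with $t$ interior to an edge, and if $s$ is an interior point with
$\rho(s,\supp f)>d$, then $R_zf(s)=O(|z|^4e^{-dy})$ for $y\ge1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f$ be real, and put $r=\rho(\cdot,\supp f)$, so that $a|r'|^2\le1$. The function
$U(\tau)=\Lambda^{-3}(\tau\Lambda-\sin\tau\Lambda)f$ is continuous in $\cD(L)$, continuously
differentiable in $V$, and twice continuously differentiable in $L_2(\Gamma)$. It solves
$U_{\tau\tau}+LU=\tau f$ with zero initial data. Let $\beta$ be smooth and nondecreasing on $\R$,
with zero set $(-\infty,0]$. For $\tau\ge0$, define
\[
E(\tau)=\int_\Gamma\beta(r-\tau)\bigl(U_\tau^2+a|U'|^2+\kappa^2U^2\bigr).
\]
Test the equation with $\beta(r-\tau)U_\tau\in V$. Since $\beta(r-\tau)f=0$, we get
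\[
E'(\tau)=-\int_\Gamma\beta'(r-\tau)\bigl(U_\tau^2+a|U'|^2+\kappa^2U^2+2ar'U'U_\tau\bigr)\le0 .
\]
Hence $E\equiv0$, and $U_\tau=0$ where $r>\tau$. Two more differentiations in $\tau$ give i.

By the Paley--Wiener theorem, $\psi(\Lambda)$ is a superposition of the operators
$\cos(\tau\Lambda)$ with $|\tau|\le\eps$. Together with the identity
$(\psi(\Lambda)\ell,g)=\ell(\psi(\Lambda)g)$, this gives ii.

The first claim in iii follows from $\|LR_z\|=O(|z|)$. Next, the formula
$R_z=\frac iz\int_0^\infty e^{iz\tau}\cos(\tau\Lambda)\,d\tau$ and part i show that, for closed
sets $K_1,K_2$,
\begin{equation}\label{eq:offdiag}
\|1_{K_1}R_z1_{K_2}\|\le e^{-\rho(K_1,K_2)y},\qquad y\ge1 .
\end{equation}
For $f\in L_2(\Gamma)$, apply \eqref{eq:apriori} on a small interval $I$ around $s$. This gives the
bound $C|z|^2e^{-dy}\|f\|_{L_2}$. For $f=\delta_t$, we use this bound at the point $t$ and the
identity $(R_z\delta_t,g)=R_zg(t)$ to obtain $\|R_z\delta_t\|_{L_2(I)}=O(|z|^2e^{-dy})$. One more
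application of \eqref{eq:apriori} completes the proof.
\end{proof}

For an interval $I=[s_0,s_1]$ in an edge and $z\in\C_+$, let $\chi_0$ and $\chi_1$ be the solutions
of $\cL w=z^2w$ on $I$ with boundary values $(1,0)$ and $(0,1)$ at $(s_0,s_1)$.

\begin{Lemma}\label{lem:transfer}
The functions $\chi_j$ are holomorphic in $z\in\C_+$, and
$\sup_I(|\chi_j|+|\chi_j^{[1]}|)=O(|z|^3)$ for $y\ge1$. Moreover, for every edge $e$, $\eps>0$ and
$\xi\in\R$, there is $\omega_e\in\cP_\eps$ with $\omega_e(\xi)\ne0$ and
\[
|\omega_e(z)|\bigl(|\sS_z(s,t)|+|\sC_z(s,t)|\bigr)\le Ce^{(\eps+\theta(s,t))|y|},
\qquad s,t\in e,\ z\in\C .
\]
\end{Lemma}

\begin{proof}
Let $L_I>0$ be the Dirichlet realization of $\cL$ on $I$, and let $\chi_j^0$ be the solution for
$z=0$. Then $\chi_j=\chi_j^0+z^2(L_I-z^2)^{-1}\chi_j^0$, so $\|\chi_j\|_{L_2}=O(|z|)$. The first
claim now follows from \eqref{eq:apriori}.

Take $I=e$, and put $\Delta(z)=\sS_z(s_1,s_0)$. This function is entire and of exponential type.
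Since $\chi_1=\sS_z(\cdot,s_0)/\Delta$, we have
$1/\Delta=\chi_1^{[1]}(s_0)=\mathsf W(\chi_1,\chi_0)$. Comparing Cauchy data at $t$ gives
\begin{align*}
\sS_z(s,t)&=\Delta(z)\bigl(\chi_1(s)\chi_0(t)-\chi_0(s)\chi_1(t)\bigr),\\
\sC_z(s,t)&=\Delta(z)\bigl(\chi_0(s)\chi_1^{[1]}(t)-\chi_1(s)\chi_0^{[1]}(t)\bigr).
\end{align*}
Both are thus $O(|z|^6|\Delta(z)|)$ on the line $y=1$, uniformly in $s$ and $t$.

The function $z^{-3}/\Delta(z)$ is bounded and holomorphic for $y\ge1$. Hence
$W(x)=\log^+|\Delta(x+i)|$ is Poisson integrable. Take $g$ of type at most $\eps/5$ from (E1), and
let $\omega_e$ be $(g(\cdot-i))^\sharp$ divided by the appropriate power of $z^2-\xi^2$. Then
$\omega_e\sS_z(s,t)$ and $\omega_e\sC_z(s,t)$ are uniformly bounded on the line $y=1$. By
\eqref{eq:gronwall} they have type at most $\eps+\theta(s,t)$. The Phragm\'en--Lindel\"of theorem
gives the stated bound.
\end{proof}

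The next lemma says that the spectrum is a set of uniqueness for functions of small type.

\begin{Lemma}\label{lem:unique}
Let $\ell_1,\dots,\ell_n$ be distinct point functionals. There is $\eps_0>0$ with the following
property. If $G_1,\dots,G_n\in\cC_{\eps_0}$ and $\sum_jG_j(z_k)\ell_j(\phi_k)=0$ for all $k$, then
$G_j\equiv0$ for all $j$.
\end{Lemma}

\begin{proof}
Let $X$ be the set of points at which the $\ell_j$ are located. Together with the vertices, $X$
cuts $\Gamma$ into finitely many open intervals. Choose $\eps_0$ so that each of them contains a
point at a distance greater than $2\eps_0$ from $X$. After multiplication by a common nonzero
multiplier, we may assume that $G_j\in\cP_{2\eps_0}$.

Fix $z=iy$ with $y>0$, and put $\psi_j(\zeta)=(G_j(z)-G_j(\zeta))/(\zeta^2-z^2)$. By hypothesis,
\[
w:=\sum_jG_j(z)R_z\ell_j=\sum_j\psi_j(\Lambda)\ell_j .
\]
The first expression shows that $\cL w=z^2w$ on each of the intervals. The second expression and
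Lemma~\ref{lem:speed} show that $w$ vanishes on a subinterval of each. Hence $w=0$, that is,
$\sum_jG_j(z)\ell_j=0$ on $\cD(L)$. Thus every $G_j$ vanishes on the positive imaginary axis.
\end{proof}

We end with a converse to Lemma~\ref{lem:speed}.ii.

\begin{Lemma}\label{lem:PW}
For every $\delta>0$ there is a radius $r>0$ with the following property. Let $T$ be a real
function of $L$, with $T\phi_k=b_k\phi_k$, such that $LT$ is bounded. Suppose that $(Tf,g)=0$
whenever $\rho(\supp f,\supp g)>r$. Then there is $G\in\cC_\delta$ with $G(z_k)=b_k$ for all $k$.
\end{Lemma}

\begin{proof}
We may assume that $\delta$ is at most the number $\eps_0$ that Lemma~\ref{lem:unique} gives for
$\delta_v$, for every vertex $v$. In each edge $e$, fix interior points $s_0<s_*<s_1$ with
$\theta(s_0,s_1)\le\delta$, and put $I=(s_0,s_1)$. For every edge, let $r$ be smaller than each of
$\rho(s_0,[s_*,s_1])$, $\rho(s_1,[s_0,s_*])$ and $\rho(s_*,\Gamma\setminus I)$.

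Let $z$ be real and let $w$ be a real solution of $\cL w=z^2w$ on $e$. Put
$w^-=1_{(s_0,s_*)}w$ and $w^+=1_{(s_*,s_1)}w$. The functions $Tw^\pm$ belong to $\cD(L)$. Moreover,
$Tw^+$ vanishes near $s_0$ and $Tw^-$ vanishes near $s_1$. By \eqref{eq:greenformula},
\[
\bigl((L-z^2)Tw^+,w^-\bigr)=-\mathsf W(Tw^+,w)(s_*),\qquad
\bigl((L-z^2)Tw^-,w^+\bigr)=\mathsf W(Tw^-,w)(s_*).
\]
The left-hand sides are equal, because $(L-z^2)T$ is bounded and symmetric. Hence
$\mathsf W(T(1_Iw),w)(s_*)=0$.

Consider the linear map of $\R^2$ that sends the Cauchy data of $w$ at $s_*$ to those of $T(1_Iw)$.
We have shown that every nonzero vector is an eigenvector of this map. It is therefore
multiplication by a scalar, and the choice $w=\sC_z(\cdot,s_*)$ identifies the scalar as
\[
G_e(z)=\int_I(T\delta_{s_*})(t)\,\sC_z(t,s_*)\,dt .
\]
This function is even, entire and of type at most $\delta$. By Lemma~\ref{lem:transfer},
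$\omega_eG_e$ is bounded on $\R$. Thus $G_e\in\cC_\delta$ by (E2).

Near $s_*$ we have $T(1_I\phi_k)=T\phi_k=b_k\phi_k$. Consequently, $G_e(z_k)=b_k$ unless $\phi_k$
vanishes identically on $e$. If two edges $e$ and $e'$ share a vertex $v$, it follows that
$(G_e-G_{e'})(z_k)\phi_k(v)=0$ for all $k$. Lemma~\ref{lem:unique} gives $G_e=G_{e'}$. Since
$\Gamma$ is connected, all $G_e$ are equal to one function $G$. Every $\phi_k$ is nonzero on some
edge, so $G(z_k)=b_k$ for all $k$.
\end{proof}

\end{document}
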